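# The dimension of the symmetry algebra of a system of evolution equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Lie symmetries of analytic systems $u_t=F(t,x,u,u_1,\dots,u_k)$ of $m\ge2$ equations of order $k\ge 2$ with invertible matrix $A=\partial F/\partial u_k$. If the symmetry algebra is infinite-dimensional, it has an abelian ideal of finite codimension, which acts by linear superposition. Otherwise its dimension is at most $km(m+1)/2+2m+2$. When the eigenvalues of $A$ are distinct, the greatest finite dimension is exactly $km(m+1)/2+4$, except that it is $11$ for $k=m=2$. These results extend the Sokolov–Magadeev theory of scalar evolution equations to systems of every size and order.

## Introduction

Group classification aims to single out the most symmetric members of a class of differential equations. Its first two questions are which equations have infinitely many symmetries, and how many symmetries the others can have.

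For one evolution equation the answers are known. Basarab-Horwath, Lahno and Zhdanov [1] classified the equations $u_t=F(t,x,u,u_x)u_{xx}+G(t,x,u,u_x)$ and found that the greatest finite dimension is five. Following work of Sokolov [2], Magadeev [3] proved that an equation of order $k$ is either linearizable by a contact transformation or has at most $k+5$ contact symmetries. The bound is attained by $u_t=u_k^{(1-k)/(1+k)}$; see [4] for a recent account.

For systems, the results we know concern special classes [5–7]. We know of no bound for general systems, even for two equations of second order. The method of [1] constructs realizations of abstract Lie algebras one dimension at a time, and the lists it needs are available only in low dimensions.

We consider the whole class
$$u_t=F(t,x,u,u_1,\dots,u_k),\qquad u=(u^1,\dots,u^m),\quad u_i=\partial_x^iu. \tag{0.1}$$
Here $m,k\ge2$, the function $F$ is real or complex analytic, and the *separant* $A=\partial F/\partial u_k$ is invertible. Let $\mathfrak g$ be the algebra of germs of point symmetries at a generic point. By Bäcklund's theorem these are all the contact symmetries [14]. The algebra at any other point embeds in $\mathfrak g$ by restriction.

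Our first aim is to describe $\mathfrak g$ when it is infinite-dimensional (Theorem 3.1). The second and main aim is to find the greatest finite value of $\dim\mathfrak g$ (Theorems 3.2 and 3.3). Uncoupled scalar equations suggest that it grows with the order like $km$. The true growth is $km(m+1)/2$, and it is exhibited by the chain
$$u^1_t=u^2_k,\quad\dots,\quad u^{m-1}_t=u^m_k,\qquad u^m_t=(u^1_k)^2. \tag{0.2}$$

Several of our tools have well-known antecedents. Weighted filtrations of symmetry algebras go back to Tanaka [10]. The non-resonance argument uses the symbolic method, as in Sanders and Wang [11]. The subspaces $W_j$ below are analogous to those defining the Kronecker indices of a control system [12]. The link between infinite symmetry algebras and linearity is classical [9].

Section I outlines the method and Section II sets up the algebra. Section III states and proves the results, and Section IV summarizes them. Two computations are placed in appendices.

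## I. Description of the method

The finite-dimensional case is treated in three steps.

**I.** We expand symmetries about a generic solution and keep their terms of lowest weight. Apart from three operators, these terms are linear fields $\Lambda u\,\partial_u$ and translations $(x^jv+\dots)\partial_u$. The matrices $\Lambda$ form a Lie algebra $H$, and the vectors $v$ form subspaces $W_j\subset\mathbf C^m$.

**II.** We show that $W_{k+1}\neq\mathbf C^m$, and that afterwards $W_j$ decreases at least once in every $k$ steps. Otherwise the determining equations would have infinitely many independent solutions.

**III.** We count dimensions. The algebra $H$ commutes with $A$ and preserves every $W_j$, so a slow decrease of $W_j$ forces $H$ to be small.

## II. Algebraic structures involved in the estimates

### II.1. The determining module

Let $D,D_t$ be the total derivatives in $x,t$ on (0.1), and let $\ell=\sum F_{u_i}D^i$. The operator $Y=\tau\partial_t+\xi\partial_x+\eta\,\partial_u$ is a symmetry if and only if
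$$D_tQ=\ell Q,\qquad Q=\eta-\xi u_1-\tau F. \tag{2.1}$$
The only term of (2.1) containing $u_{2k-1}$ is $k(D\tau)A^2u_{2k-1}$. Hence $\tau=\tau(t)$.

Let $\mathbf F$ be the field of meromorphic functions of finitely many of $t,x,u,u_1,\dots$. We shrink their domain when necessary. Let $\mathcal M$ be the $\mathbf F$-space with basis $\theta^a_i$, where $D\theta_i=\theta_{i+1}$, $\theta=\theta_0$ and $D_t\theta=\ell\theta$. For $f\in\mathbf F$ put $df=\sum f_{u_i}\theta_i$.

A *module* is an $\mathbf F$-space $\mathcal T$ with operators $D$, $D_t$ and $d:\mathcal T\to\mathcal T\otimes\mathcal M$ that obey the Leibniz rule, commute with one another, and satisfy $d^2=0$. The components of $d$ are the derivatives $\partial/\partial u^a_i$.

The *determining module* $\mathcal G$ consists of the linear differential expressions in $\tau,\xi,\eta$ over $\mathbf F$, taken modulo (2.1) and all its derivatives. We use the Riquier–Janet theorem for linear analytic systems [13] in the following form.

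- We have $\dim_{\mathbf F}\mathcal G=\dim\mathfrak g$ if either is finite. In that case every formal symmetry at a generic point converges.
- Linear dependence in $\mathcal G$ can be tested by evaluation on formal symmetries at generic jets.

Put $Q_i=D^iQ$, $\Lambda=\eta_u-u_1\xi_u$ and $S=\Lambda-\xi D-\tau\ell$, so that $dQ=S\theta$. The characteristic of $[Y,Z]$ is $S_ZQ_Y-S_YQ_Z$. Applying $d$ to (2.1) gives
$$(D_t-\ell)(S\theta)=B(Q,\theta),\qquad B(Q,\theta)=\sum F_{u_iu_j}(Q_i,\theta_j). \tag{2.2}$$
The coefficient of $\theta_k$ in (2.2) gives
$$\operatorname{pr}Y(A)=[\Lambda,A]+(kD\xi-\tau')A. \tag{2.3}$$

**Lemma 2.1.** *Let $\mathcal T$ carry operators $D,D_t,d$ that obey the Leibniz rule, with $D_t$ and $d$ commuting with $D$. Let $\tau,\xi,\eta^a\in\mathcal T$ be independent of $u_1,u_2,\dots$ and satisfy (2.1), $[d,D_t]Q=0$ and $d^2Q=0$. If the $Q^a_i$ span a subspace of infinite dimension and finite codimension, then $\dim\mathfrak g=\infty$.*

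**Proof.** The maps $[d,D_t]$ and $d^2$ are $\mathbf F$-linear, commute with $D$, and vanish on all $Q_i$. Their images are therefore finite-dimensional $D$-stable subspaces of $\mathcal T\otimes\mathcal M$ and $\mathcal T\otimes\mathcal M\otimes\mathcal M$. Such subspaces are zero, since $D$ strictly raises the total order in the $\theta$'s. So $\mathcal T$ is a module, and the natural homomorphism $\mathcal G\to\mathcal T$ has infinite-dimensional image. ∎

### II.2. Absence of resonances

Call a space with operators $D,D_t$ *regular* if it has a filtration with the following two properties. Every nonzero element has an integer order. The graded space embeds in $V[p,p^{-1}]$, with $\dim V<\infty$, so that $D$ acts as $p$ and $D_t$ as $A_Vp^k$ for some $A_V\in\operatorname{End}V$. For example, $\mathcal M$ is regular.

**Lemma 2.2.** *Let $\mathcal T_1,\dots,\mathcal T_s$ be regular, with $s\ge2$. If $X\in(\mathcal T_1\otimes\dots\otimes\mathcal T_s)^m$ and $D_tX=\ell X$, then $X=0$.*

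**Proof.** The symbol of $X$ is annihilated by $\sum A_{V_i}p_i^k-A(p_1+\dots+p_s)^k$, where the matrices act on different tensor factors. The eigenvalues of this operator are $\sum a_ip_i^k-a(p_1+\dots+p_s)^k$ with $a\ne0$. None of these polynomials is zero. ∎

### II.3. Weights and model equations

Here we complexify and put $N=\mathbf C^m$. Fix a generic infinite jet, move its base point to the origin, and subtract from $u$ the formal solution with this jet. Then $u=0$ is a solution.

Give $x,t,u$ the degrees $1,k,\rho$. A monomial vector field has as its *weight* the degree of its coefficient minus the degree of the variable it differentiates. Weights add under brackets. The *leading part* of a field is its part of lowest weight, and that weight is the weight of the field.

The *first-order part* of $Y$ is the restriction $(\varphi,\Lambda,\xi,\tau)$ of $(Q,\Lambda,\xi,\tau)$ to the solution $u=0$. A *translation* is a field $\varphi(t,x)\partial_u$.

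Suppose that $\ell=A\partial_x^k$, and that $B(\varphi,\psi)=\sum_iB_i(\varphi^{(r+i)},\psi^{(k-i)})$ is homogeneous of total order $k+r$, all coefficients being constant. Here $B_i=0$ unless $0\le i\le k$ and $0\le r+i\le k$. The symmetry of $B$ means that
$$B_i(v,w)=B_{k-r-i}(w,v). \tag{2.4}$$
Write $B_i(v)$ for the matrix $B_i(v,\cdot)$. Equations (2.1) and (2.2) become
$$\begin{aligned}
\varphi_t&=A\varphi^{(k)},\qquad B_0(\varphi^{(r)})=[\Lambda,A]+(k\xi_x-\tau')A,\\
B_i(\varphi^{(r+i)})&=A\Big(\tbinom k{i+1}\xi^{(i+1)}-\tbinom ki\Lambda^{(i)}\Big)-\delta_{i,k-1}\xi_t+\delta_{ik}\Lambda_t,\qquad 1\le i\le k.
\end{aligned} \tag{2.5}$$

The solutions with $\varphi=0$ form a Lie algebra $\mathfrak e$. To find it, take the trace of $A^{-1}$ times the equation for $B_0$. This gives $k\xi_x=\tau'$, and the other equations then integrate at once. The algebra $\mathfrak e$ is spanned by
$$\partial_t,\quad\partial_x,\quad kt\partial_t+x\partial_x,\quad \Lambda u\,\partial_u\ \ ([\Lambda,A]=0),$$
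together with, for $k=2$ only, the following fields of weights $1$ and $2$:
$$t\partial_x-\tfrac x2A^{-1}u\,\partial_u,\qquad t^2\partial_t+tx\partial_x-\big(\tfrac{x^2}4A^{-1}+\tfrac t2\big)u\,\partial_u. \tag{2.6}$$

**Lemma 2.3.** *Consider $u_t=F(u_k)$ with $F(0)=0$, and take $\rho=k$.*

(a) *A polynomial symmetry with zero first-order part is zero. In particular, every polynomial symmetry of $u_t=Au_k$ is the sum of a translation and an element of $\mathfrak e$.*

(b) *If $F$ is not linear, every homogeneous symmetry of weight at least $2$ is a translation.*

**Proof.** In (a), the part of $Q$ of lowest degree $s\ge2$ in $u,u_1,\dots$ satisfies (2.1) for $u_t=Au_k$. Its polarization lies in $(\mathcal M^{\otimes s})^m$ and vanishes by Lemma 2.2. Part (b) is proved in Appendix 1. ∎

Grade the solutions of (2.5) by taking $\rho=r$. Let $U_j$ be the space of $v\in N$ for which (2.5) has a homogeneous polynomial solution of weight $j-r$ with $\varphi(0,x)=x^jv/j!$ and $\tau'''=0$. Differentiating solutions in $x$ and $t$ gives
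$$U_{j+1}\subset U_j,\qquad AU_{j+k}\subset U_j. \tag{2.7}$$
Call $B\ne0$ *reduced* if $\operatorname{tr}A^{-1}B_0(v)\equiv0$ when $r=1$, and $B_1(v,v)\equiv0$ when $r=0$. For other $r$ there is no condition.

**Lemma 2.4.** *Let $B$ be reduced.*

(a) *$U_{k+1}\neq N$.*

(b) *If $U_{2k}$ is a hyperplane, it is $A$-invariant.*

(c) *Let $A$ have distinct eigenvalues, and let $(k,m)\ne(2,2)$. Suppose that $U_k=N$ and that $K=U_{2k-1}$ is an $A$-invariant hyperplane, with complementary eigenvector $e$. If $(k,r)=(3,2)$, suppose also that $\operatorname{tr}A^{-1}B_0(v)=0$ for $v\in K$. Then $r\ge1$, and $B_0(e,e)$ is a nonzero vector of $K$.*

The proof is linear algebra and is given in Appendix 2.

## III. Classification results

The closest earlier results are the following.

| Authors | Class | Result |
|---|---|---|
| Basarab-Horwath, Lahno, Zhdanov [1] | $m=1$, $k=2$, quasilinear | bound $5$ |
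| Sokolov [2], Magadeev [3] | $m=1$, any $k$ | bound $k+5$ |
| Nikitin [5]; Voloshyn, Serov, Vaneeva [6] | $m=k=2$, reaction–diffusion and diffusion systems | group classification |
| Dmitrieva et al. [7] | $u_t=A(u)(u_2+\Gamma(u)(u_1,u_1))$ | at most $m(m+1)$ fields $\eta(u)\partial_u$ |

The assumption of distinct eigenvalues, used in part of Theorem 3.2, is customary in the symmetry theory of systems; see for instance [8].

### III.1. Systems with infinite-dimensional symmetry algebras

**Theorem 3.1.** *If $\dim\mathfrak g=\infty$, then $\mathfrak g$ has an abelian ideal $\mathfrak a$ of finite codimension. There are local coordinates $(t,y^1,\dots,y^{m+1-n},w^1,\dots,w^n)$, with $1\le n\le m$, in which every element of $\mathfrak a$ has the form $\varphi(t,y)\,\partial_w$.*

**Proof.** Take $\rho=k+\frac12$. The part of (0.1) of lowest degree is $u_t=Au_k$. By Lemma 2.3(a), the leading part of a formal symmetry is a translation or lies in $\mathfrak e$. Hence $\mathcal G$ is the union of the spaces $\mathcal G^+_l$ spanned by the components of $\tau,\tau',\tau'',\xi,D_t\xi,\Lambda,Q_0,\dots,Q_l$.

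For large $l$, the operators $D$ and $D_t$ raise the level $l$ by at most $1$ and $k$. The map $\sigma\mapsto\sigma Q_l$ presents $\mathcal G^+_l/\mathcal G^+_{l-1}$ as a quotient of the space of rows. Its kernel increases with $l$, so the quotient is a fixed space $V$ for $l\ge l_0$. On these quotients $D$ acts as the identity and $D_t$ as $\sigma\mapsto\sigma A$.

Let $\mathcal G^f$ be the set of $a\in\mathcal G$ such that the $D^ia$ span a finite-dimensional space. It lies in $\mathcal G^+_{l_0}$, so it is finite-dimensional. If $E$ is finite-dimensional and $D$-stable, so are $E+D_tE$ and the sum of $E$ and all the spaces $\partial E/\partial u^a_i$. Thus $\mathcal G^f$ is a submodule.

For $a\notin\mathcal G^f$, the level of $D^ia$ minus $i$ and the class of $D^ia$ in $V$ are both eventually constant. Taking them as the order and symbol of $a$ makes $\mathcal T=\mathcal G/\mathcal G^f$ regular.

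Let $\mathfrak a$ consist of the symmetries on which $\mathcal G^f$ vanishes identically. A basis of $\mathcal G^f$ satisfies a closed linear system of first order, so vanishing at one generic jet is enough. Hence $\mathfrak a$ has finite codimension.

The Lie derivative $L_Z$ along $Z\in\mathfrak g$ acts on $\mathcal G$, and $[L_Z,D]=-(D\xi_Z)D$. So $L_Z$ preserves $\mathcal G^f$, and $\mathfrak a$ is an ideal.

The expression $S_ZQ_Y-S_YQ_Z$ defines an element $X\in(\mathcal T\otimes\mathcal T)^m$. By (2.2) and the symmetry of $B$, it satisfies $D_tX=\ell X$. Lemma 2.2 gives $X=0$, so $\mathfrak a$ is abelian.

Since $D\tau=0$, we have $\tau=0$ on $\mathfrak a$. Straighten a maximal set of pointwise independent elements of $\mathfrak a$ to $\partial_{w^1},\dots,\partial_{w^n}$. Every element of $\mathfrak a$ commutes with them and so has the stated form. Finally, if $n=m+1$, we may take the $w$'s as $(x,u)$. Then $\xi$ and $\eta$ depend on $t$ alone, and (2.1), with $F$ independent of $x$ and $u$, makes them constant. This contradicts $\dim\mathfrak a=\infty$. ∎

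Thus the system admits the superposition $w\mapsto w+\varphi(t,y)$ for an infinite-dimensional linear space of functions $\varphi$. Linearizability of the whole system cannot be asserted, since a linear equation may be adjoined to any nonlinear one.

### III.2. The flag of a finite-dimensional symmetry algebra

From now on $\dim\mathfrak g<\infty$, and we work over $\mathbf C$. Take
$$\rho=k-\tfrac12\ \text{ if $F$ is affine in }u_k,\qquad \rho=k+\tfrac12\ \text{ otherwise}.$$
In both cases the part of (0.1) of lowest degree is $u_t=Au_k$. The leading parts of symmetries span a graded Lie algebra $\operatorname{gr}\mathfrak g$ of the same dimension as $\mathfrak g$. By Lemma 2.3(a), its elements of integer weight lie in $\mathfrak e$, and its other homogeneous elements are translations.

A translation of weight $j-\rho$ is determined by $\varphi(0,x)=x^jv/j!$. Let $W_j$ be the space of vectors $v$ that occur, and put $w_j=\dim W_j$.

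If all $W_j$ vanish, then $\dim\mathfrak g\le\dim\mathfrak e$. This is at most $m^2+5$, and at most $m+5$ when $A$ has distinct eigenvalues, so Theorem 3.2 below holds. We therefore assume that some $W_j\ne0$.

The fields (2.6) then do not lie in $\operatorname{gr}\mathfrak g$, because their bracket with a nonzero translation is a nonzero translation of greater weight. Put $H=\{\Lambda:\Lambda u\,\partial_u\in\operatorname{gr}\mathfrak g\}$. This algebra commutes with $A$ and preserves every $W_j$, and
$$\dim\mathfrak g\le3+\dim H+\sum_{j\ge0}w_j. \tag{3.1}$$

Let $P\subset\mathcal G$ be spanned by $\tau,\tau',\xi$ and the entries of $\Lambda$. For $l\ge k$ let $\mathcal G_l$ be spanned by $P$ and the components of $Q_0,\dots,Q_l$. At a generic jet, $\mathcal G_l$ annihilates exactly the symmetries of weight at least $l+1-\rho$. So for $l>k$ and any row $\sigma$,
$$\sigma Q_l\in\mathcal G_{l-1}\iff\sigma W_l=0. \tag{3.2}$$

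**Lemma 3.1.** *We have $DP+D^2P\subset\mathcal G_{k+1}$, $\ D_tP\subset\mathcal G_{2k-1}$ and $dP\subset\mathcal G_{2k-1}\otimes\mathcal M$.*

**Proof.** At the chosen jet, the expressions in question are Taylor coefficients of $Y$ that do not belong to $\varphi$.

Let $\rho=k-\frac12$. Those in $DP+D^2P$ have weight at most $2$, and those in $D_tP$ and $dP$ have weight at most $k$. The symmetries annihilated by $\mathcal G_{k+1}$ and by $\mathcal G_{2k-1}$ have weights at least $\frac52$ and $k+\frac12$ respectively. This proves the claim.

Let $\rho=k+\frac12$, and let $Y$ be annihilated by $\mathcal G_l$, where $l>k$. Regrade with $\deg u=k$. The new leading part $Y'$ of $Y$, of weight $n$, is a symmetry of a nonlinear equation $u_t=F(u_k)$.

If $n\le l-k$, then $Y'$ has $\varphi=0$. By Lemma 2.3(a), one of $\Lambda,\xi,\tau$ is nonzero in its first-order part. These terms have the same weight in both gradings, so $n\ge l+1-\rho$, a contradiction. Hence $n\ge l+1-k\ge2$. By Lemma 2.3(b), all coefficients of $Y$ outside $\varphi$ of new weight at most $l+1-k$ vanish. Now take $l=k+1$ and $l=2k-1$. ∎

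It follows that $D$, $D_t$ and $d$ raise the level $l\ge k$ by at most $1$, $k$ and $k-1$ respectively. For $d$ we use $dQ_l=D^l(S\theta)$. Together with (3.2) this gives
$$W_{j+1}\subset W_j,\qquad AW_{j+k}\subset W_j\qquad(j>k). \tag{3.3}$$

**Lemma 3.2.** *Let $j>k$ and $K=W_j\ne0$. Then $W_{j+k}\ne K$. If $AK\subset K$, then $W_{j+k-1}\ne K$.*

**Proof.** By (3.3), the first assertion follows from the second. Suppose that $AK\subset K$ and $W_J=K$, where $J=j+k-1$.

Choose rows $\sigma_\alpha$ that restrict to a basis of $K^*$. Put $a_\alpha=\sigma_\alpha Q_{j-1}$ and $b_\alpha=Da_\alpha$. By (3.2), the elements $D^ib_\alpha$ with $0\le i<k$ form a basis of $\mathcal G_J$ modulo $\mathcal G_{j-1}$. Adjoin the higher derivatives as new independent symbols:
$$\mathcal T=\mathcal G_{j-1}\oplus\bigoplus_{\alpha,\ i\ge0}\mathbf F\,D^ib_\alpha .$$
This space contains $\mathcal G_J$ and has an operator $D$, which agrees with that of $\mathcal G$ on $\mathcal G_{J-1}$.

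Define $d$ on $\mathcal G_j$ and $D_t$ on $\mathcal G_{j-1}$ as in $\mathcal G$. Their values have level at most $J$. Extend them by
$$dD^ib_\alpha=D^idb_\alpha,\qquad D_tD^ib_\alpha=D^{i+1}D_ta_\alpha.$$
For $a\in\mathcal G_{j-1}$ the level of $da$ is at most $J-1$. So $d$ commutes with $D$ on $\mathcal T$.

We next check $D_tDa=DD_ta$ for $a\in\mathcal G_{j-1}$. This holds for combinations of the $a_\alpha$, so we may assume $Da\in\mathcal G_{j-1}$. It is then enough to show that $D_ta\in\mathcal G_{J-1}$.

Write $a=\sigma Q_{j-1}+a'$, with $a'$ in the span of $P$ and $Q_0,\dots,Q_{j-2}$. Lemma 3.1 gives $D_ta'\in\mathcal G_{J-1}$. It also gives $Da'\in\mathcal G_{j-1}$. This is immediate for $j>k+1$. For $j=k+1$, the map $D:\mathcal G_{k+1}/\mathcal G_k\to\mathcal G_{k+2}/\mathcal G_{k+1}$ is injective, so $D^2P\subset\mathcal G_{k+1}$ implies $DP\subset\mathcal G_k$.

Hence $\sigma K=0$. Then $\sigma AK=0$, and $D_ta\in\mathcal G_{J-1}$ as required.

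The identities on $Q$ required in Lemma 2.1 are computed inside $\mathcal G_J$, so they hold in $\mathcal T$. Therefore $\dim\mathfrak g=\infty$, a contradiction. ∎

**Lemma 3.3.**

(a) *$W_{k+1}\ne N$.*

(b) *If $K=W_{k+1}$ is a hyperplane, then $W_{2k}\ne K$.*

(c) *Let $A$ have distinct eigenvalues, and let $(k,m)\ne(2,2)$. Suppose that $W_k=N$ and that $K=W_{2k-1}$ is an $A$-invariant hyperplane, with complementary eigenvector $e$. Then there is a nonzero $\kappa\in K$ such that $\Lambda\kappa=2\mu\kappa$ whenever $\Lambda\in H$ and $\Lambda e=\mu e$.*

**Proof.** *Step 1: reduction of $B$.* For a row $\omega$ and a symmetric bilinear map $\Gamma$ over $\mathbf F$, put
$$\Phi(Q,\theta)=\Gamma(Q,\theta)-\omega(Q)\theta_1-\omega(\theta)Q_1 .$$
Equation (2.2) keeps its form when $S$ and $B$ are replaced by $\tilde S=S-\Phi(Q,\cdot)$ and $\tilde B=B-(D_t-\ell)\Phi$. The operator $(D_t-\ell)\Phi$ is symmetric. It has order at most $k$ in each argument and total order at most $k+1$. Its coefficient $B_0$ in total order $k+1$ is
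$$C_\omega(v)=-[v\otimes\omega,A]+k\,\omega(v)A .$$
If $\omega=0$, its coefficient $B_1$ in total order $k$ is $-kA\Gamma$.

If $B$ has total order greater than $k+1$, take $\Phi=0$. Otherwise choose $\omega$, and then $\Gamma$, so that either $\tilde B=0$ or the part of $\tilde B$ of highest total order $k+r$ is reduced.

Suppose that $\tilde B=0$. Let $\mathcal T$ be a copy of $\mathcal M$ with generator $Q$, and define $dQ_i=D^i\Phi(Q,\theta)$. Then $d$ commutes with $D_t$. So $X=d^2Q$ satisfies $D_tX=\ell X$, and it vanishes by Lemma 2.2. The matrix $\partial Q/\partial u_1$ is the scalar $-\xi$, where $\xi=\omega(Q)$. As $m\ge2$, the equality of mixed derivatives shows that $\xi$ and $\eta=Q+\xi u_1$ are independent of $u_1,u_2,\dots$. Lemma 2.1, with $\tau=0$, gives $\dim\mathfrak g=\infty$. Hence $\tilde B\ne0$, and we define $U_j$ by its highest part.

*Step 2: $W_j\subset U_j$ for $j\ge k$.* If $k=2$ and $\sum_{j\ge3}w_j\le1$, the lemma is trivially true, so we exclude this case.

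Let $Y$ correspond to a nonzero $v\in W_j$. Grade its first-order part, modified by $\Phi$, with $r$ in place of $\rho$. The lowest component solves (2.5) and has weight $n\le j-r$. It has $\tau'''=0$, because a nonzero element of a finite-dimensional Lie algebra of vector fields on the line vanishes at a generic point to order at most two [14]. So it is enough to show that $n=j-r$.

If $n<j-r$, the lowest component lies in $\mathfrak e$, and $n\ge j-\rho$. This is impossible when $r=\rho-\frac12$, which covers the case $\rho=k+\frac12$. When $\rho=k-\frac12$ we have $n\ge1$. So the only remaining possibility is that $k=2$, $r\le0$, and the component is a nonzero multiple of one of the fields (2.6).

In that case let $i\ge3$ be the last index with $W_i\neq0$, and choose $Z$ corresponding to a nonzero vector of $W_i$. If $i=3$, then $w_3\ge2$, and we choose $Z$ with $\tau''(0)=0$. For this $Z$ the exceptional possibility cannot occur, so its lowest component has weight $i-r$.

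The bracket $[Y,Z]$ would have greater weight than any element of $\operatorname{gr}\mathfrak g$, so it vanishes. Thus $\tilde S_Y\varphi_Z=\tilde S_Z\varphi_Y$. At $t=0$ the left side vanishes in $x$ to order exactly $i+n$. The right side vanishes to order at least $i-r+j>i+n$. This contradiction proves Step 2.

*Step 3.* Part (a) follows from Lemma 2.4(a). If $W_{2k}=K$ in (b), then $U_{2k}=K$. By Lemma 2.4(b) this hyperplane is $A$-invariant, contrary to Lemma 3.2.

In (c) we have $U_k=N$ and $U_{2k-1}=K$. We check the extra hypothesis of Lemma 2.4(c) for $(k,r)=(3,2)$. Here $A$ depends only on derivatives of order at most two. A symmetry corresponding to $v\in K=W_4$ has a translation as its leading part, so in the grading with $\deg u=2$ its restriction to $t=0$ has weight at least $2$. Taking the trace of $A^{-1}$ times (2.3) shows that this restriction preserves $(\det A)^{-1/km}dx$. Lemma A of Appendix 1, applied to the part of weight $2$, gives $\xi_{xxx}(0)=0$. By (2.5), $\operatorname{tr}A^{-1}B_0(v)=0$.

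Hence $r\ge1$, and $\kappa=B_0(e,e)$ is a nonzero vector of $K$. Let $C(v)$ be the derivative of $A$ with respect to $u_r$ in the direction $v$. It differs from $B_0(v)$ at most by a term $C_\omega(v)$, and $C_\omega(e)e\in\mathbf Ce$ for every $\omega$. So $C(e)e\equiv\kappa\pmod e$.

Let $Y$ have leading part $\Lambda u\,\partial_u$. Since $W_k=N$, we may assume that $Y$ fixes the chosen $k$-jet. The matrix $A$ does not depend on $u_i$ for $i>r$. Differentiating (2.3) with respect to $u_r$ at this jet therefore gives
$$C(\Lambda v)=[\Lambda,C(v)]+\delta_{r1}C_{\xi_u}(v).$$
Put $v=e$, apply both sides to $e$, and project to $K$. The result is $\Lambda\kappa=2\mu\kappa$. ∎

**Lemma 3.4.** *$H$ contains no diagonalizable matrix whose eigenvalues are all positive.*

**Proof.** Let $Y$ have leading part $\Lambda u\,\partial_u$ with such a matrix. If $\rho=k+\frac12$, then $Y$ fixes the chosen $k$-jet. If $\rho=k-\frac12$, it fixes the $(k-1)$-jet and acts affinely on $u_k$, with invertible linear part $\Lambda$. It therefore fixes some $k$-jet, and $F$, being affine in $u_k$, extends to that jet.

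The formal symmetry transformations fixing a jet form a pro-algebraic group. So the semisimple part of $Y$ is also a formal symmetry. It annihilates $t$, and a formal change of $x$ and $u$ brings it to the form $\Lambda u\,\partial_u$.

In these coordinates $F$ is a power series in $u,\dots,u_k$ that is equivariant under $e^{s\Lambda}$. Let $w$ be the component of $u$ belonging to the greatest eigenvalue. All eigenvalues are positive, so $w$ occurs only in its own equation, through a linear term $Lw$ whose coefficients depend on $t,x$ alone. Every formal solution of $\varphi_t=L\varphi$ gives a formal symmetry $\varphi\,\partial_w$. This contradicts $\dim\mathcal G<\infty$. ∎

### III.3. Estimates for the dimension

**Theorem 3.2.** *Let the symmetry algebra of (0.1) be finite-dimensional. Then*
$$\dim\mathfrak g\le \frac{km(m+1)}2+2m+2 .$$
*If $A$ has distinct eigenvalues at a generic jet, then*
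$$\dim\mathfrak g\le \frac{km(m+1)}2+4\ \text{ for }(k,m)\ne(2,2),\qquad \dim\mathfrak g\le11\ \text{ for }k=m=2 .$$

**Proof.** Let $K^1\supsetneq\dots\supsetneq K^s$ be the distinct nonzero spaces among the $W_j$ with $j>k$, and let $K^i$ occur $g_i$ times. Put $K^0=N$, $K^{s+1}=0$ and $n_i=\dim K^i$. Lemmas 3.2 and 3.3 give $g_i\le k$ and $n_1<m$. By (3.1),
$$\dim\mathfrak g\le3+(k+1)m+\sum_{i\ge1}g_in_i+\dim H. \tag{3.4}$$

Put $\varepsilon_i=1$ if $g_i=k$, and $\varepsilon_i=0$ otherwise (in particular $\varepsilon_{s+1}=0$). If $\varepsilon_{i+1}=1$, then $AK^{i+1}\subset K^i$ by (3.3), while $AK^{i+1}\not\subset K^{i+1}$ by Lemma 3.2. So the space $E_i=K^i/\big(K^i\cap(K^{i+1}+AK^{i+1})\big)$ satisfies
$$\dim E_i\le n_i-n_{i+1}-\varepsilon_{i+1}. \tag{3.5}$$

Let $\mathcal A$ be the associative algebra of matrices that commute with $A$ and preserve every $K^i$. It contains $H$ and the identity, so $\dim H\le\dim\mathcal A-1$ by Lemma 3.4.

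*The general case.* An element of $\mathcal A$ that kills $K^{i+1}$ also kills $AK^{i+1}$, so its restriction to $K^i$ is a map $E_i\to K^i$. Hence $\dim\mathcal A\le\sum_{i\ge0}n_i\dim E_i$. Using $g_i\le k-1+\varepsilon_i$ and (3.5), we get
$$\begin{aligned}
\sum_{i\ge1}g_in_i+\dim\mathcal A&\le(k-1)\sum_{i\ge1}n_i+\sum_{i\ge0}n_i(n_i-n_{i+1})\\
&\le(k-2)\sum_{i\ge1}n_i+\sum_{i\ge0}(n_i^2-n_{i+1}^2)\le(k-2)\frac{m(m-1)}2+m^2 .
\end{aligned}$$
Substituting in (3.4) gives the first bound.

*Distinct eigenvalues.* Now $\mathcal A$ consists of diagonal matrices and is spanned by $b\le m$ orthogonal idempotents. Put $M=km(m+1)/2$.

If $n_1\le m-2$, then $\sum g_in_i\le k(m-1)(m-2)/2$ and $\dim H\le m-1$. So (3.4) gives
$$\dim\mathfrak g\le M+4-(k-2)(m-1)\le M+4.$$

Let $n_1=m-1$ and $K=K^1$. Then $g_1\le k-1$ by Lemma 3.3(b). Put
$$h=(m-1-s)+\#\{i:\ 2\le i\le s,\ g_i<k\}.$$
Each dimension missing from the flag, and each index $i\ge2$ with $g_i<k$, lowers $\sum g_in_i$ by at least one. So
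$$\sum g_in_i\le k\frac{m(m-1)}2-(m-1)-h .$$

The idempotents that kill $K^{i+1}$ but not $K^i$ act on $E_i$ as nonzero orthogonal idempotents. Hence $b\le\sum\dim E_i$. By (3.5), $\sum_{i\ge1}\dim E_i\le h+1$. Also $\dim E_0$ equals $1$ if $AK\subset K$, and $0$ otherwise. Therefore
$$\dim\mathfrak g\le M+3-h+b\le M+4+\dim E_0\le M+5 .$$
For $k=m=2$ this is the bound $11$.

Suppose that $(k,m)\ne(2,2)$ and $\dim\mathfrak g=M+5$. Then all the inequalities used are equalities. Thus $AK\subset K$, $W_k=N$, $W_{2k-1}=K$, and $H$ is a hyperplane in $\mathcal A$.

The projection onto $\mathbf Ce$ along $K$ is one of the $b$ idempotents. Choose another one, $\pi$, with $\pi\kappa\ne0$, where $\kappa$ is given by Lemma 3.3(c). For every $\Lambda\in H$, the eigenvalue on the image of $\pi$ is twice the eigenvalue on $e$. This condition defines a hyperplane of $\mathcal A$, which must therefore equal $H$. But it contains $1+\pi$, contrary to Lemma 3.4. ∎

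### III.4. Systems with the greatest symmetry

**Theorem 3.3.** *The bounds of Theorem 3.2 for distinct eigenvalues are attained for all $k,m\ge2$.*

**Proof.** Consider a nonlinear system $u_t=F(u_k)$. The homogeneous components of a symmetry, for $\deg u=k$, are again symmetries. By Lemma 2.3(b), $\mathfrak g$ is finite-dimensional as soon as its space of translations is. The translations are the solutions of $\varphi_t=F'(v)\varphi^{(k)}$ for all $v$.

For the chain (0.2) these equations are
$$\partial_x^k\varphi^1=0,\qquad\varphi^i_t=\partial_x^k\varphi^{i+1}\ \ (i<m),\qquad\varphi^m_t=0 .$$
Differentiating the first equation in $t$ repeatedly gives $\partial_x^{ik}\varphi^i=0$. Conversely, any polynomials $\varphi^i(0,x)$ of degree less than $ik$ determine a solution. So there are $k+2k+\dots+mk=km(m+1)/2$ translations.

The chain also admits $\partial_t$, $\partial_x$ and the scalings $ax\partial_x+bt\partial_t+\sum c_iu^i\partial_{u^i}$ with
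$$c_{i+1}=c_i+ka-b,\qquad c_m-b=2(c_1-ka).$$
Here $a$ and $b$ are arbitrary, so there are two scalings. The characteristic polynomial of $A$ is $\lambda^m-2u^1_k$, and its roots are distinct and nonzero where $u^1_k\ne0$. This settles the case $(k,m)\ne(2,2)$.

For $k=2$ take the following vector form of the Sokolov–Magadeev equation:
$$u_t=(u^1_{xx})^{-4/3}\,u_{xx}. \tag{3.6}$$
Here $F''$ has zero kernel, so translations satisfy $\varphi_{xx}=\varphi_t=0$, and $\mathfrak g$ is finite-dimensional. It contains the $m^2+m+5$ fields
$$\partial_t,\quad\partial_x,\quad4t\partial_t+3u\partial_u,\quad2x\partial_x+u\partial_u,\quad x^2\partial_x+xu\partial_u,$$
$$\partial_{u^a},\quad x\partial_{u^a},\quad u^a\partial_{u^c}\qquad(1\le a\le m,\ \ 2\le c\le m).$$
For $m=2$ their number is $11$, and the two eigenvalues of $A$ have ratio $-\frac13$. ∎

## IV. Some conclusions

For analytic systems (0.1) with invertible separant we have obtained the following.

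1. An infinite-dimensional symmetry algebra is a finite-dimensional extension of an abelian algebra of linear superpositions.
2. If the separant has distinct eigenvalues, the greatest finite dimension is $km(m+1)/2+4$. The only exception is $k=m=2$, where it is $11$.
3. With no condition on the eigenvalues, the greatest finite dimension lies between $km(m+1)/2+4$ and $km(m+1)/2+2m+2$.

Parabolicity does not change the leading term. Adding a large multiple of $u_k$, of suitable sign, to the right side of (0.2) gives for even $k$ a locally parabolic system. By the same computation its algebra is finite-dimensional, of dimension at least $km(m+1)/2+3$.

We have not determined the exact additive term in item 3. For $m\ge3$, system (3.6) shows that repeated eigenvalues can raise it above $4$. We expect it to be $5$ for $k=2$ and $4$ for $k\ge3$.

## Appendix 1: symmetries of the equation $u_t=F(u_k)$

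**Lemma A.** *Let $R(u_2)$ be analytic and nonvanishing. Let $Y=\xi\partial_x+\eta\partial_u$, where*
$$\xi=ax^3+x\alpha(u),\qquad\eta=x^4v_0+x^2\Lambda_2u+\Gamma(u,u),$$
*with $\alpha$ linear and $\Gamma$ symmetric bilinear. If $\operatorname{pr}Y(R)+R\,D\xi=0$, then $a=0$ and $\alpha=0$.*

**Proof.** Write $p=u_1$ and $v=u_2$. The condition is $R'\,(D^2\eta-pD^2\xi-2vD\xi)+R\,D\xi=0$. The terms quadratic in $p$ give $R'\Gamma(p,p)=\alpha(p)R'p$. Using this, the terms in $xp$ and the terms in $u$ give, for all $w\in N$,
$$R'\big(4\Lambda_2w-6aw-\alpha(v)w-2\alpha(w)v\big)+R\,\alpha(w)=0,$$
$$R'\big(2\Lambda_2w+\alpha(v)w-\alpha(w)v\big)+R\,\alpha(w)=0 .$$
Eliminating $\Lambda_2$ yields $(6a+3\alpha(v))R'+R\alpha=0$.

If $\alpha\ne0$, substitute this value of $R'$ in the second equation. We get $(6a+3\alpha(v))\alpha=2\alpha\Lambda_2$ for all $v$, which is impossible. So $\alpha=0$ and $aR'=0$. If $R'\equiv0$, the condition reads $D\xi=0$, and again $a=0$. ∎

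**Proof of Lemma 2.3(b).** Let $Y$ have weight $n\ge2$. For each $v$, the function $u=x^kv/k!+tF(v)$ is a solution, and subtracting it from $u$ preserves weights. Along it, (2.5) holds with $A=F'(v)$, $r=k$, and $B_i=0$ for $i\ge1$. We first show that $\xi=0$ and $\eta_u=0$.

Let $k\ge3$. For generic $v$ the matrix $F'(v)$ is not scalar, since for $m\ge2$ a map with scalar derivative is affine. The equation with $i=1$ gives $2\Lambda_x=(k-1)\xi_{xx}$. The equation with $i=2$ then says that a nonzero multiple of $A\xi_{xxx}$ equals the scalar $\delta_{k3}\xi_t$. So $\xi_{xxx}=0$ and $\Lambda_{xx}=0$. The last two equations give $\xi_t=0$ and $\Lambda_t=0$. As $n\ge2$, both $\xi$ and $\Lambda$ vanish along these solutions, whose graphs fill an open set.

Let $k=2$ and $n=2$. By (2.3), the restriction of $Y$ to $t=0$ satisfies Lemma A with $R=(\det F')^{-1/2m}$. So $\xi=\beta xt$ for a constant $\beta$. The terms of (2.1) quadratic in $u_1$ now give $\Gamma=0$, so $\Lambda=x^2\Lambda_2+t\Lambda_3$. By (2.5), $\beta=-4F'(v)\Lambda_2$ and $\Lambda_3=2F'(v)\Lambda_2$ for all $v$. Since $F'$ is invertible and not constant, $\beta$, $\Lambda_2$ and $\Lambda_3$ vanish.

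Let $k=2$ and $n>2$. By induction on $n$, the claim holds for the brackets of $Y$ with the symmetries $\partial_x$ and $x\partial_{u^a}$, which have weight $-1$. Hence $\xi$ and $\eta_u$ depend on $t$ alone. By (2.5) they are constant, and so zero.

In all cases $Y=\tau\partial_t+\varphi\,\partial_u$, with $\tau'(0)=0$ and $F''(0)(\varphi^{(k)},\cdot)=-\tau'A$. Write $\varphi^{(k)}(0,x)=x^nw$. Then $w$ lies in the kernel of $F''(0)$, and the symmetry of $F''(0)$ gives $\tau'Aw=0$. If $w\ne0$, then $\tau'=0$. If $w=0$, then $\varphi=0$, and again $\tau'=0$. As $Y$ has positive weight, $\tau=0$. ∎

## Appendix 2: proof of Lemma 2.4

If $U_k\ne N$, parts (a) and (b) follow from (2.7). So assume $U_k=N$.

To a solution of weight $n=j-r$ with vector $v\in U_j$ attach the constants
$$\lambda=\partial_x^n\Lambda,\quad c=\partial_x^{n+1}\xi,\quad \lambda'=\partial_x^{n-k}\Lambda_t,\quad c'=\partial_x^{n+1-k}\xi_t,$$
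whenever the exponents are nonnegative. Differentiating (2.5) in $x$ gives
$$B_0(v)=[\lambda,A]+kcA, \tag{$E_0$}$$
$$B_i(v)=A\Big(\tbinom k{i+1}c-\tbinom ki\lambda\Big)-\delta_{i,k-1}c'+\delta_{ik}\lambda',\qquad1\le i\le\min(n,k). \tag{$E_i$}$$
For $n=0$, the scalar $kc$ in $(E_0)$ is replaced by $kc-\tau'$. The $x$-derivative of a solution has the same $v$ and the same constants. The $t$-derivative has $(Av,\lambda',c')$ in place of $(v,\lambda,c)$.

**Case $r\ge2$.** Put $l=k-r$, and let $v\in U=U_{k+1}$. Since $B_{l+1}=0$, equation $(E_{l+1})$ gives
$$\lambda=\frac{r-1}{l+2}\,c-\delta_{r2}\frac{c'}kA^{-1}.$$
Hence $B_0(v)=kcA$ and $B_l(v)=\beta cA+\gamma c'$, with constants $\beta>0$ and $\gamma$. Here $\gamma\ne0$ exactly when $r=2$ and $k\ge3$. Moreover $B(v,\cdot)=0$ if $c=\gamma c'=0$. By (2.4),
$$k\,c(v)Aw=\big(\beta c(w)A+\gamma c'(w)\big)v\qquad(v,w\in U).$$
Suppose that $c(w)=0$ for some nonzero $w\in U$. Taking $v=w$ gives $\gamma c'(w)=0$. Then $c$ vanishes on $U$, and so does $\gamma c'$. Thus either $B(U,\cdot)=0$, or $\dim U=1$ and $c\ne0$. This proves (a).

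For (b), let $v\in K=U_{2k}=U$. By $(E_{k-1})$ and $(E_k)$, both $\lambda$ and $\lambda'=A\lambda$ commute with $A$. So $(E_0)$ for the $t$-derivative gives $B_0(Av)=sA$ with $s$ a scalar. By (2.4), $sAv=(\beta cA+\gamma c')Av$.

If $c\ne0$, then $v$ is an eigenvector and $K=\mathbf Cv$ is invariant. If $c=0$ on $K$, then $s=0$. When $l\ge1$ we also have $\lambda=\lambda'=0$ and $c'=0$. In either event $B(Av,\cdot)=0$. Thus $K+AK$ lies in the kernel of $B$, which is not $N$. So $AK\subset K$.

For (c), we first show that $c=0$ on $K$. Otherwise $m=2$, $k\ge3$, $K=\mathbf Cv$ and $Av=av$. Use the solution with $j=2k-1$.

- If $r\ge3$, then $\lambda$ is a scalar and $k\lambda\ne c$. Equation $(E_{k-1})$ makes $A$ scalar, a contradiction.
- The case $r=2$, $k=3$ is excluded by hypothesis.
- If $r=2$ and $k\ge4$, then $n>k$. Equations $(E_0)$ and $(E_1)$ for the $t$-derivative give $c'=ac$ and $\lambda'=a\lambda$. Together with $\lambda'=A\lambda$ and $k\lambda=c(1-aA^{-1})$, this gives $(A-a)^2=0$, a contradiction.

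So $B$ vanishes when either argument lies in $K$. Apply $(E_0)$ to $e\in U_k$, in an eigenbasis of $A$. The commutator has zero diagonal and $B_0(e)K=0$, so the scalar term vanishes. Hence $B_0(e,e)\in K$. If this vector were zero, then $B_0=B_l=0$. For $l\ge1$, equation $(E_l)$ would give $\lambda=0$. So $B$ would vanish, which is excluded.

**Case $r=1$.** As $B$ is reduced, $c=0$. Put $E(v)=-\frac1kA^{-1}B_{k-1}(v)$. Since $U_k=N$, equations $(E_0)$ and $(E_{k-1})$ give $B_0(v)=[E(v),A]$ for all $v$. By (2.4),
$$[E(v),A]w=-kAE(w)v. \tag{A.1}$$
Using this identity twice, we find $B_0(Av)-AB_0(v)=k^2A^2E(v)$.

Let $v\in U_{k+1}$. Equation $(E_k)$ gives $\lambda'=A\lambda$, so $B_0(Av)=[\lambda',A]=AB_0(v)$. Hence $E(v)=0$.

If $E\equiv0$, then $B_0=B_{k-1}=0$ and $k\lambda=-c'A^{-1}$, so every $B_i(v)$ is scalar. By (2.4) and $m\ge2$, this forces $B=0$. So $E\not\equiv0$, and (a) holds.

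Suppose that $K=U_{k+1}$ is a hyperplane. Taking $v\in K$ in (A.1) gives $E(w)K=0$ for all $w$. Taking $w\in K$ then gives $E(v)AK=0$ for all $v$. This proves (b).

In (c), the vector $B_0(e,e)=-kAE(e)e$ is nonzero. It lies in $K$ because $[E(e),A]$ has zero diagonal.

**Case $r=0$, $k\ge3$.** For $v\in U_k=N$, equations $(E_0)$, $(E_1)$ and $(E_{k-1})$ determine $c,\lambda,c'$ as linear functions of $v$. The identity $B_1(v,v)=B_{k-1}(v,v)$ reads
$$\Big(\tbinom k2-1\Big)c(v)Av+c'(v)v=0 .$$
If $c\equiv0$, then $c'\equiv0$ and $B_1=B_{k-1}$, so $B_1$ is symmetric by (2.4). As $B$ is reduced, $B_1=0$. Then $\lambda\equiv0$, and $B=0$ by $(E_i)$ and (2.4).

So $c\not\equiv0$. A generic vector is then an eigenvector, so $A=a$ is scalar and $c'=-\big(\binom k2-1\big)ac$. For $v\in U_{k+1}$ the $t$-derivative gives $c'(v)=a\,c(v)$, whence $c(v)=0$. This proves (a). Part (b) is trivial and (c) is vacuous, since $A$ is scalar.

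**Case $r=0$, $k=2$.** Here $B_1$ is symmetric, so $B_1=0$. By (2.5), $2\Lambda_x=\xi_{xx}-A^{-1}\xi_t$ is a polynomial in $A$. Hence $B_0(v)=2c(v)A$ for all $v$, with $c\not\equiv0$, and $B_2(v)=2Av\otimes c$.

For $v\in U_3$, equation $(E_2)$ shows that $Av\otimes c$ is a polynomial in $A$. These matrices commute with $A$ and with one another. So $U_3$ is zero or an eigenline. This proves (a) and (b), and (c) is vacuous for $m\ge3$.

**Case $r\le-1$.** For $j\ge k$ we have $n>k$, so $\tau=0$. As $B_0=0$, it follows that $\xi_x=0$ and $[\Lambda,A]=0$. Thus
$$B_i(v)=-\tbinom kiA\lambda\quad(1\le i<k),\qquad B_k(v)=\lambda'-A\lambda,$$
and all these matrices commute with $A$.

If $r\le-2$, then $B_1=0$. So $\Lambda_{xx}=0$, $\lambda=\lambda'=0$ and $B=0$, which is excluded.

Let $r=-1$. By (2.4),
$$B_1(Av,w)=B_k(w,Av)=AB_k(w,v)=AB_1(v,w).$$
For $j=k$, the $t$-derivative of the equation $i=1$ in (2.5) gives $B_1(Av)=-kA\lambda'-\delta_{k2}\xi_{tt}$. Comparing the two formulas, we obtain $kAB_k(v)=-\delta_{k2}\xi_{tt}$.

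If $B_k=0$, then $B_1=0$ and $B=0$. So $k=2$ and $B_2(v)=s(v)A^{-1}$, where the linear form $s=-\xi_{tt}/2$ is not zero. The matrix $B_1(v)=A^{-1}v\otimes s$ commutes with $A$ for every $v$, so $A$ is scalar.

For $v\in U_3$, the $x$-derivative of the solution has $\xi=0$, so $s(v)=0$. This proves (a). Again (b) is trivial and (c) is vacuous. ∎

## References

1. P. Basarab-Horwath, V. Lahno, R. Zhdanov, The structure of Lie algebras and the classification problem for partial differential equations, *Acta Appl. Math.* **69** (2001), 43–94.
2. V. V. Sokolov, On the symmetries of evolution equations, *Russian Math. Surveys* **43**:5 (1988), 165–204.
3. B. A. Magadeev, Group classification of nonlinear evolution equations, *St. Petersburg Math. J.* **5** (1994), 345–359.
4. V. M. Boyko, O. V. Lokaziuk, Group classification and equivalence of two classes of evolution equations of arbitrary order, arXiv:2611.21124.
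5. A. G. Nikitin, Group classification of systems of non-linear reaction-diffusion equations with general diffusion matrix, I–III, arXiv:math-ph/0411027, math-ph/0411028, math-ph/0502048.
6. O. A. Voloshyn, M. I. Serov, O. O. Vaneeva, Group classification of a class of systems of nonlinear diffusion equations. I, arXiv:2611.32136.
7. V. V. Dmitrieva, E. G. Neufeld, R. A. Sharipov, A. A. Tsaregorodtsev, On a point symmetry analysis for generalized diffusion type equations, arXiv:math/9907130.
8. A. Sergyeyev, On time-dependent symmetries and formal symmetries of evolution equations, arXiv:solv-int/9902002.
9. S. Kumei, G. W. Bluman, When nonlinear differential equations are equivalent to linear differential equations, *SIAM J. Appl. Math.* **42** (1982), 1157–1173.
10. N. Tanaka, On differential systems, graded Lie algebras and pseudo-groups, *J. Math. Kyoto Univ.* **10** (1970), 1–82.
11. J. A. Sanders, J. P. Wang, On the integrability of homogeneous scalar evolution equations, *J. Differential Equations* **147** (1998), 410–434.
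12. P. Brunovský, A classification of linear controllable systems, *Kybernetika* **6** (1970), 173–188.
13. W. M. Seiler, *Involution*, Springer, 2010.
14. P. J. Olver, *Equivalence, Invariants, and Symmetry*, Cambridge University Press, 1995.
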